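# The maximum size of coherent Condorcet domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Condorcet domain is coherent if, relative to some societal axis, every triple of alternatives satisfies 1N3 or 3N1. The class contains the set-alternating domains and the asymptotically largest Condorcet domains known, whose size grows as $2.23488^n$. We prove that a coherent domain on $n$ alternatives has at most $\sqrt6^{\,n-1}<2.45^{n}$ orders. The previously published bound had growth rate 4. The new rate is also smaller than the rates $2.591$ and $2.464$ that would follow from Fishburn's submultiplicativity conjecture. We then prove the coherent version of that conjecture up to a constant factor, and deduce that the maximum size is $\Theta(\lambda^n)$ for a constant $\lambda$. Finally, we find the optimal and the expected growth rate of set-alternating schemes.

## 1 Introduction

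Majority voting is transitive when all voters have single-peaked preferences. The price is that only $2^{n-1}$ of the $n!$ rankings of $n$ alternatives are allowed. A central problem on Condorcet domains is to determine how much more freedom voters can have without losing transitivity, that is, to find the largest size $f(n)$ of such a domain.

Recent progress has come from an unexpectedly restrictive model. Suppose that society has a reference ranking, and that in every triple either its best alternative is never ranked last, or its worst alternative is never ranked first. Domains of this kind are called *coherent*. The set-alternating domains of Karpov, Markström, Riis and Zhou (2023) are coherent, and so are the domains which have since improved on them asymptotically. This raises the question of how far such constructions can go.

In this paper we answer that question to within 10% in the growth rate. Let $\varphi(n)$ be the largest size of a coherent domain on $n$ alternatives, and let $\lambda=\lim\varphi(n)^{1/n}$. We prove that
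$$\varphi(n)\le\sqrt6^{\,n-1}\qquad\text{and}\qquad \varphi(n+m)\le C\,\varphi(n)\varphi(m)$$
for an absolute constant $C$. Together with the known lower bound this gives
$$\varphi(n)=\Theta(\lambda^n),\qquad 2.23488<\lambda\le\sqrt6=2.44948\ldots$$
We also show that in every coherent domain of nearly maximum size, a typical order moves a typical alternative only a bounded distance from its place on the axis.

These results do not settle the unrestricted problem. We do not determine $\lambda$, and our bounds apply to a general Condorcet domain only when it has a large coherent restriction.

### 1.1 Related literature

The problem of finding $f(n)$ appears in the survey of Kim, Roush and Intriligator (1992). Fishburn (1996) showed that $f(n)$ grows exponentially faster than $2^n$, and Raz (2000) proved that $f(n)\le c^n$ for some constant $c$. Fishburn (2002) conjectured that
$$f(n+m)\le f(n+1)f(m+1),\tag{1}$$
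and noted that this would imply $f(n)<2.591^{n-2}$ for large $n$. Exact values are known for $n\le8$. With $f(8)=224$ (Leedham-Green, Markström and Riis, 2024), conjecture (1) would bound the growth rate by $224^{1/6}=2.464\ldots$. Akello-Egwel et al. (2025) asked whether the growth rate is $\sqrt5$.

Karpov et al. (2023) obtained the growth rate $\sqrt{2+2\sqrt2}=2.1973\ldots$ from set-alternating schemes. The term coherent comes from Karpov et al. (2025), who observed that the orders of such a domain avoid the pattern 321, so that $\varphi(n)$ is at most the $n$th Catalan number. The best lower bound for both $\varphi(n)$ and $f(n)$ is $0.2029\,\Lambda^n$ with $\Lambda=2.2348803\ldots$, given by the spin domains of Karpov et al. (2026b). The largest domains found by the computer search of Karpov et al. (2026a), for $8\le n\le20$, are nearly coherent: at most 16 triples need another never condition.

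Two of our tools have precedents. The product in Proposition 1 is a variant of the concatenation and shuffle scheme of Karpov and Slinko (2023). In Theorem 1 we read each order in the more favourable of two directions, as Felsner and Valtr (2011) did when counting cutpaths in pseudoline arrangements.

### 1.2 Overview of the paper

Section 2 fixes notation, and Section 3 gives the structural facts we need. Section 4 proves the upper bound. Section 5 proves submultiplicativity and its consequences. Section 6 treats set-alternating schemes, and Section 7 lists what remains open.

## 2 Preliminaries

The alternatives are $[n]=\{1,\dots,n\}$, the societal axis is $12\ldots n$, and $[0]=\emptyset$. Orders are written with the best alternative first. A *domain* is a set of linear orders. It is a *Condorcet domain* if every profile with an odd number of voters from the domain has a transitive majority relation.

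A triple $a<b<c$ satisfies 1N3 if no order in the domain ranks $a$ last among the three. It satisfies 3N1 if no order ranks $c$ first among the three.

**Definition 1.** A domain is *coherent* if, after a suitable labelling of the alternatives, every triple satisfies 1N3 or 3N1.

Coherent domains are Condorcet domains by Sen (1966), and their restrictions are coherent. We always use a labelling as in the definition, and we fix one valid condition for each triple. We set $\varphi(0)=1$.

Both conditions exclude the order $cba$, so no order of a coherent domain has a decreasing subsequence of length three. Conversely, a Condorcet domain that contains the axis and has this property is coherent, because it cannot contain all of $abc$, $bca$ and $cab$ on any triple.

The *dual* of an order is obtained by reversing it and replacing each $i$ by $n+1-i$. Duality exchanges 1N3 and 3N1, so it preserves coherence.

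## 3 The structure of coherent domains

**Definition 2.** In a given order, an alternative is *raised* if it precedes a smaller alternative, *lowered* if it follows a larger one, and *fixed* otherwise.

In an order from a coherent domain no alternative is both raised and lowered. The raised alternatives appear in increasing order, and so do the lowered ones. Any failure of these statements would give a decreasing subsequence of length three. Duality exchanges raised and lowered alternatives.

**Definition 3.** A *top set* of an order consists of its first $t$ alternatives, for some $0\le t\le n$. If such a set $S$ is not $[t]$, its *window* is the interval $[r,s]$, where $r=\min([n]\setminus S)$ and $s=\max S$. Its *span* is $s-r$. The set $[t]$ has span 0.

Note that $r\le t<s$. Both of our main theorems rest on the following observation.

**Lemma 1.** *Among the top sets of the orders in a coherent domain, at most one has a given window.*

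*Proof.* Let $S$ have window $[r,s]$, and let $r<b<s$. If $b\in S$, then $r$ is last in the triple $r,b,s$, so the condition of that triple is 3N1. If $b\notin S$, then $s$ is first in the triple, so its condition is 1N3. Hence the fixed conditions decide whether $b\in S$. Membership is already determined for all other alternatives. ∎

**Proposition 1.** *For $n,m\ge1$ we have $\varphi(n+m-1)\ge\varphi(n)\varphi(m)$.*

*Proof.* Let $D$ be coherent on $[n]$, and let $E$ be coherent on $\{n,\dots,n+m-1\}$. Take $\pi\in D$ with last alternative $z$, and take $\sigma\in E$. Write down $\pi$ without $z$, followed by $\sigma$ with $n$ replaced by $z$. Both $\pi$ and $\sigma$ can be recovered from the result.

Triples contained in $[n]$, or disjoint from $[n]$, keep their conditions. A triple $a<b\le n<c$ satisfies 3N1, since at most one of $a,b$ follows $c$. To a triple $a\le n<b<c$ assign the condition of $n,b,c$ in $E$. This condition holds when $a=z$. When $a\ne z$, the alternative $a$ is first in the triple, so both conditions hold. ∎

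Fishburn's replacement scheme also produces $|D||E|$ orders on $n+m-1$ alternatives. Thus repeated replacement, starting from coherent domains, never gives a domain larger than the coherent maximum.

By Proposition 1 and Fekete's lemma, the limit $\lambda$ exists and
$$\varphi(n)\le\lambda^{n-1}\qquad(n\ge1).\tag{2}$$

## 4 An upper bound on the domain size

We will build an order from the top down, in stages. Each stage ends when the largest alternative that has been passed over is finally ranked. By Lemma 1, a single integer then determines the whole top set. The next lemma supplies the constants for summing over that integer.

Define
$$\psi_0=1,\qquad\psi_1=\tfrac{36}{13},\qquad\psi_2=5,\qquad\psi_h=\tfrac{19}{16}\,2^h\quad(h\ge3).$$

**Lemma 2.** *For every $h\ge1$,*
$$1+\sum_{d\ge1}\ \max_{1\le b\le d}\binom{h-1+b}{b}\,2^{-b}\,3^{-(d-b)}\,\psi_{d-b}\ \le\ \psi_h.\tag{3}$$

*Proof.* Put $x_b=\binom{h-1+b}{b}2^{-b}$ and $\theta_j=3^{-j}\psi_j$. The $d$th term of the sum is $\max_b x_b\theta_{d-b}$. The sequence $(\theta_j)$ begins $1,\frac{12}{13},\frac59,\frac{19}{54}$ and then continues with ratio $\frac23$. Hence
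$$\theta_j\ge\tfrac12\theta_{j-1}\qquad\text{and}\qquad\theta_j\le\theta_1\left(\tfrac23\right)^{j-1}\qquad(j\ge1).$$

If $h=1$, the first inequality shows that each maximum is attained at $b=1$. The left side of (3) is then
$$1+\tfrac12\left(1+\tfrac{12}{13}+\tfrac59+\tfrac{19}{18}\right)=\tfrac{1295}{468}<\tfrac{1296}{468}=\psi_1.$$

Now let $h\ge2$, and put $B=3(h-1)$. The ratio
$$\frac{x_b}{x_{b-1}}=\frac{h-1+b}{2b}$$
always exceeds $\frac12$. It is at least 1 exactly when $b\le h-1$, and at least $\frac23$ exactly when $b\le B$. Define $y_c=\max_{0\le b\le c}x_b(\frac23)^{c-b}$. Then $y_c=x_c$ for $c\le B$, and $y_c=x_B(\frac23)^{c-B}$ for $c>B$. Therefore
$$Y:=\sum_{c\ge h-1}y_c=\sum_{c=h-1}^{B}x_c+2x_B.$$

By the second inequality for $\theta_j$, the $d$th term in (3) is at most $\max(x_d,\theta_1y_{d-1})$. For $d\le h-1$ this equals $x_d$, and for $d\ge h$ it is at most $y_{d-1}$. If $h\le3$ and $d\ge h$, then $x_d\le\frac56x_{d-1}$, so the term is even at most $\theta_1y_{d-1}$.

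For $h=2$ we have $Y=\frac{13}{4}$, so the left side of (3) is at most $2+\frac{12}{13}\cdot\frac{13}{4}=5$.

For $h=3$ we have $Y=\frac{181}{32}$, so it is at most $4+\frac{12}{13}\cdot\frac{181}{32}<\frac{19}{2}$.

For $h\ge4$ we use $\sum_{b\ge0}x_b=2^h$ and $\sum_{b>B}x_b\ge x_B$. With $k=h-1$, the left side of (3) is at most
$$\sum_{d=0}^{h-1}x_d+Y\le2^h+x_{h-1}+x_B=2^h\left(1+\binom{2k}{k}2^{-2k-1}+\binom{4k}{k}2^{-4k-1}\right).$$
The last two terms in the bracket decrease with $k$, since their successive ratios are less than $1$ and at most $\frac{16}{27}$, respectively. At $k=3$ they equal $\frac5{32}$ and $\frac{220}{8192}<\frac1{32}$. The bracket is thus less than $\frac{19}{16}$. ∎

Give weight $\frac12$ to a raised alternative, $\frac13$ to a lowered one, and $\frac1{\sqrt6}$ to a fixed one. Let $w(\pi)$ be the product of the weights of all alternatives in the order $\pi$.

**Proposition 2.** *Every coherent domain $D$ satisfies $\sum_{\pi\in D}w(\pi)\le1$.*

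*Proof.* Let $S$ be a top set of some order in $D$, and put $s=\max S$, with $\max\emptyset=0$. Call the members of $[s]\setminus S$ *pending*, and let $h(S)$ be their number. A *tail* of $S$ is an ordering of $[n]\setminus S$ that follows $S$ in some order of $D$.

A tail determines the weight of every alternative larger than $s$. Let $Z(S)$ be the sum, over all tails of $S$, of the product of these weights. We prove
$$Z(S)\le\psi_{h(S)}$$
by downward induction on $|S|$. The case $S=[n]$ is immediate, and the case $S=\emptyset$ is the proposition.

Suppose first that $h=h(S)\ge1$, and let $r$ be the largest pending alternative. For a given tail, let $S'$ be the top set immediately before $r$ is ranked, and write $\max S'=s+d$ with $d\ge0$. The pending alternatives are lowered, so they appear in increasing order. Hence $S'$ has window $[r,s+d]$, and by Lemma 1 the number $d$ determines $S'$.

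In particular $d$ determines the number $b$ of members of $S'$ that exceed $s$. We have $b=0$ if $d=0$, and $1\le b\le d$ otherwise. These $b$ alternatives precede $r$, so they are raised and appear in increasing order. They are interleaved with the other $h-1$ pending alternatives, in at most $\binom{h-1+b}{b}$ ways. The remaining $d-b$ alternatives in $(s,s+d]$ are lowered, and they are exactly the pending alternatives of $S'\cup\{r\}$.

By induction, the tails with this value of $d$ contribute at most
$$\binom{h-1+b}{b}\,2^{-b}\,3^{-(d-b)}\,\psi_{d-b}.$$
For $d=0$ this is 1. Summing over $d$ and applying Lemma 2 gives $Z(S)\le\psi_h$.

Suppose now that $h(S)=0$, so $S=[s]$ with $s<n$, and put $r=s+1$. The tails beginning with $r$ have $r$ fixed, and contribute at most $1/\sqrt6$. In every other tail $r$ is lowered, and the top set immediately before $r$ has window $[r,r+d]$ for some $d\ge1$. Again $d$ determines this set. Its $b$ members above $r$ are raised and appear in increasing order, and the other $d-b$ alternatives in $(r,r+d]$ are lowered. These tails contribute at most $\frac13\,2^{-b}3^{-(d-b)}\psi_{d-b}$. The case $h=1$ of Lemma 2 now gives
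$$Z(S)\le\frac1{\sqrt6}+\frac{\psi_1-1}{3}=\frac1{\sqrt6}+\frac{23}{39}<1.\qquad∎$$

We can now prove our first main result.

**Theorem 1.** *We have $\lambda\le\sqrt6$. Every coherent domain on $n\ge1$ alternatives has at most $\sqrt6^{\,n-1}$ orders.*

*Proof.* An order with $u$ raised and $v$ lowered alternatives has weight $6^{-n/2}(3/2)^{(u-v)/2}$. By Proposition 2, a coherent domain contains at most $6^{n/2}$ orders with $u\ge v$. Applied to the dual domain, the same argument gives this bound for the orders with $u\le v$. Thus $\varphi(n)\le2\cdot6^{n/2}$, and so $\lambda\le\sqrt6$. The second claim follows from (2). ∎

In particular, Fishburn's predicted bound $2.591^{n-2}$ holds for coherent domains whenever $n\ge18$. The theorem also shows that a domain with a higher growth rate than $\sqrt6$ must be far from coherent.

**Corollary 1.** *For every $\eta>0$ there is an $\varepsilon>0$ with the following property. If a Condorcet domain on $n$ alternatives becomes coherent after deleting at most $\varepsilon n$ of them, then it has at most $(\sqrt6+\eta)^n$ orders.*

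*Proof.* Suppose that $k\le\varepsilon n$ alternatives are deleted. An order is determined by its restrictions to the two parts and the positions of the deleted part. Using Raz's bound $f(k)\le c^k$, the size is at most
$$\binom nk c^k\sqrt6^{\,n}\le\left((ec/\varepsilon)^\varepsilon\sqrt6\right)^n.$$
The factor $(ec/\varepsilon)^\varepsilon$ tends to 1 as $\varepsilon\to0$. ∎

## 5 The asymptotic size of the largest coherent domains

To prove submultiplicativity we cut an order at a top set of small span, since there are few such sets. The key point is that a long stretch without such a set has growth rate close to 2, which is less than $\lambda$.

Put $L=1000$. Call a top set *narrow* if its span is at most $L$, and *wide* otherwise. A narrow top set $S$ of size $t$ contains every alternative up to $t-L$ and none above $t+L$. By Lemma 1, a coherent domain has at most $1+\binom{L+1}{2}\le L^2$ narrow top sets of each size.

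**Definition 4.** Let $S\subseteq S'$ be narrow top sets. A *bridge* from $S$ to $S'$ is an ordering of $S'\setminus S$ that occurs between $S$ and $S'$ in some order of the domain, with all strictly intermediate top sets wide.

**Lemma 3.** *There is an absolute constant $C_1$ such that the number of bridges from $S$ to $S'$ is at most $C_1\,2.1^{\ell}$, where $\ell=|S'\setminus S|$.*

*Proof.* We may assume that $\ell\ge3$. Let $a_1\ldots a_\ell$ be a bridge, and put $S_i=S\cup\{a_1,\dots,a_i\}$. The windows of $S_1,\dots,S_{\ell-1}$ all lie in the interval $J=(|S|-L,\,|S'|+L]$, which contains $N=\ell+2L$ integers.

No $a_i$ is both raised and lowered. Hence $a_i$ is either the least alternative outside $S_{i-1}$ or the largest alternative in $S_i$. It follows that these windows cover $a_2,\dots,a_{\ell-1}$.

Choose a minimal subfamily of the windows with the same union. No integer lies in three of its members, and each member has more than $L$ elements. So the subfamily has at most $2N/L$ members. None of them contains another, so the subfamily is determined by its set of left endpoints and its set of right endpoints. The number of possible subfamilies is therefore at most
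$$\Bigg(\sum_{j\le2N/L}\binom Nj\Bigg)^2\le(eL/2)^{4N/L}<1.03^N.$$

By Lemma 1, each chosen window determines its top set. An alternative in the window is raised if it belongs to that set, and lowered otherwise. Once the subfamily, $a_1$ and $a_\ell$ are given, we therefore know which of the remaining alternatives are raised and which are lowered. The bridge interleaves these two increasing lists. In total there are at most $\ell^2\,2^\ell\,1.03^{\ell+2L}=O(2.1^\ell)$ bridges. ∎

**Theorem 2.** *There is an absolute constant $C$ such that, for all $n,m\ge1$,*
$$\varphi(n+m)\le C\,\varphi(n)\varphi(m)\qquad\text{and}\qquad C^{-1}\lambda^n\le\varphi(n)\le\lambda^{n-1}.$$

*Proof.* Karpov et al. (2023) give a set-alternating domain of size 42 on six alternatives. Proposition 1 then yields $\varphi(t+5)\ge42\,\varphi(t)$ for $t\ge1$. Since $\varphi$ is nondecreasing and $2.11^5<42$, we obtain
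$$\varphi(n-i)\le42\cdot2.11^{-i}\,\varphi(n)\qquad(0\le i\le n).\tag{4}$$

Let $D$ be coherent on $n+m$ alternatives. For an order in $D$, let $S$ be its largest narrow top set of size at most $n$, and let $S'$ be its smallest narrow top set of size at least $n$. Write $|S|=n-i$ and $|S'|=n+j$.

For fixed $i$ and $j$ there are at most $L^4$ choices of $S$ and $S'$. The order consists of an order from the restriction of $D$ to $S$, a bridge, and an order from the restriction to the complement of $S'$. By Lemma 3 and (4), the number of orders with these values of $i$ and $j$ is at most
$$L^4\,\varphi(n-i)\,C_1\,2.1^{i+j}\,\varphi(m-j)\le C_2\left(\frac{2.1}{2.11}\right)^{i+j}\varphi(n)\varphi(m),\tag{5}$$
where $C_2=42^2L^4C_1$. Summing over $i,j\ge0$ proves the first inequality.

The sequence $C\varphi(n)$ is thus submultiplicative, so Fekete's lemma gives $C\varphi(n)\ge\lambda^n$. The upper bound is (2). ∎

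Proposition 1 gives $\varphi(n+1)\ge2\varphi(n)$. Hence, for any $k$ with $4^k\ge C$,
$$\varphi(n+m)\le\varphi(n+k)\,\varphi(m+k).$$
This is Fishburn's inequality (1) for coherent domains, with the shift 1 replaced by an absolute constant.

The proof also shows where the diversity in a large coherent domain is found.

**Corollary 2.** *There are absolute constants $C_3$ and $\rho<1$ with the following property. Let $D$ be coherent on $[n]$, with $|D|\ge\delta\varphi(n)$. For every position $t$ and every $\ell\ge0$, the alternative $a$ in position $t$ of a uniformly random order from $D$ satisfies*
$$\Pr(|a-t|>\ell)\le C_3\,\rho^\ell/\delta.$$

*Proof.* If $|a-t|>\ell$, then the top set of size $t$ or $t-1$ has span greater than $\ell$. Call its size $u$, and apply the decomposition from Theorem 2 at $u$. The window of this set lies in $(u-i-L,\,u+j+L]$, so $i+j>\ell-2L$. Sum (5) over these $i$ and $j$, and use $\varphi(u)\varphi(n-u)\le\varphi(n)$. The resulting bound is $O(\rho^\ell)\varphi(n)$ for any fixed $\rho$ with $2.1/2.11<\rho<1$. ∎

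## 6 Set-alternating schemes

For $A\subseteq[n]$, the set-alternating scheme gives a triple $a<b<c$ the condition 1N3 if $b\in A$, and 3N1 otherwise. Let $f_n(A)$ be the number of orders satisfying these conditions. Karpov et al. (2023) conjectured that their odd scheme maximises $f_n(A)$, and asked for the expected size when $A$ is random. We confirm the conjecture up to a constant factor and answer the question.

Let $T$ be the matrix, indexed by the nonnegative integers, defined by
$$(Tx)_0=x_0+x_1,\qquad(Tx)_k=x_k+x_{k-1}\quad(k\ge1).$$
Put $e_0=(1,0,0,\dots)^{\mathsf T}$.

**Lemma 4.** *We have $f_n(A)=e_0^{\mathsf T}M_n\cdots M_1e_0$, where $M_j=T$ if $j\in A$ and $M_j=T^{\mathsf T}$ otherwise.*

*Proof.* Consider the domain on $[m]$. Call a suffix of one of its orders *admissible* if it is the increasing list of $\{a\}\cup(A\cap(a,m])$ for some $a\le m$. By the argument of Lemma 1, the alternative $m+1$ can only be inserted last or immediately before an admissible suffix. Each such insertion satisfies all the conditions.

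Let $W_0$ be the number of orders, and let $W_i$ be the number with an admissible suffix of length $i\ge1$. Primes will denote the same quantities for $[m+1]$. We always have $W_0'=\sum_{i\ge0}W_i$.

If $m+1\in A$, every new admissible suffix ends in $m+1$, so $W_i'=W_{i-1}$ for $i\ge1$.

If $m+1\notin A$, a new admissible suffix is either $m+1$ alone, or a nonempty suffix of the list before which $m+1$ was inserted. Hence $W_1'=W_0'$, and $W_i'=\sum_{j\ge i}W_j$ for $i\ge2$.

Put $x_0=W_0$ and $x_k=\sum_{i\ge1}\binom{i-1}{k-1}W_i$ for $k\ge1$. By Pascal's rule, the two recurrences become $x'=Tx$ and $x'=T^{\mathsf T}x$. For $m=0$ we have $x=e_0$. ∎

**Proposition 3.** *For $n\ge4$ and every $A$, we have $f_n(A)\le9\left(\sqrt{2+2\sqrt2}\right)^{n-4}$.*

*Proof.* The matrix $T^{\mathsf T}T$ is symmetric and tridiagonal, with diagonal $2,3,2,2,\dots$ and off-diagonal $2,1,1,\dots$. It has the positive eigenvector given by $\xi_0=1/\sqrt2$ and $\xi_k=(\sqrt2-1)^{k-1}$ for $k\ge1$, with eigenvalue $2+2\sqrt2$. Schur's test gives $\|T\|^2\le2+2\sqrt2$.

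The vectors $M_2M_1e_0$ and $M_{n-1}^{\mathsf T}M_n^{\mathsf T}e_0$ are nonnegative and entrywise at most $(2,2,1,0,\dots)^{\mathsf T}$, which has norm 3. The claim now follows from Lemma 4. ∎

Karpov et al. (2023) proved a lower bound of the same order for the odd scheme. That scheme is therefore optimal among set-alternating schemes up to a constant factor.

**Proposition 4.** *Let $A$ contain each alternative independently with probability $p$, and put $q=1-p$. Let $K(y)$ be the generating function of the Catalan numbers, and define $r_k$ by $\sum_kr_ky^k=1/(1-yK(pqy))$. Then*
$$\mathbb E f_n(A)=\sum_k\binom n{2k}r_k=\Theta\left(\left(1+\frac1{\sqrt{1-pq}}\right)^n\right).$$

*Proof.* By Lemma 4, the expectation is $e_0^{\mathsf T}(I+P)^ne_0$, where $I+P=pT+qT^{\mathsf T}$. The matrix $P$ describes a walk on the nonnegative integers. Steps between 0 and 1 have weight 1, and all other steps have weight $p$ upwards and $q$ downwards. Splitting a closed walk at its returns to 0 shows that $e_0^{\mathsf T}P^{2k}e_0=r_k$. There are no closed walks of odd length, so the formula follows.

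Since $K(u)=1+uK(u)^2$ and $pq\le\frac14$, the equation $yK(pqy)=1$ has the positive solution $y=1-pq$. This point lies inside the disc of convergence of $K(pqy)$. The series $yK(pqy)$ has nonnegative coefficients and a nonzero linear term, so $1-pq$ is a simple pole and the only singularity of least modulus. Hence $r_k=\Theta((1-pq)^{-k})$, and the estimate follows. ∎

For a uniformly random $A$, the expected size grows at the rate $1+2/\sqrt3=2.1547\ldots$.

## 7 Discussion

For coherent domains we have proved a bound stronger than the known numerical consequences of Fishburn's conjecture, and the conjectured inequality itself up to a constant factor. No construction within this class can raise the present record growth rate by as much as 10%. Theorem 2 also gives
$$\varphi(n)^{1/(n-1)}\le\lambda\le(C\varphi(n))^{1/n},$$
so the exact maximum for $n$ alternatives determines $\lambda$ with error $O(1/n)$.

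Three questions remain open here.

**Question 1.** Is $\lambda$ equal to the spin constant $\Lambda=2.2348803\ldots$?

**Question 2.** Does $\varphi$ satisfy (1) with the original shift 1?

**Question 3.** Is $f(n)=\varphi(n)\,e^{o(n)}$?

A positive answer to the last question would give $f(n)\le(\sqrt6+o(1))^n$. Our proofs do not extend directly to general domains, where an alternative can be both raised and lowered in the same order.
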